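\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\interval}{\mathbb{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\sms}{\smallsmile}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Flowing from intersections to higher cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55N45, 55S05, 57R19, 57R25}
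\keywords{Geometric cohomology, cup-$i$ product, $E_\infty$ structure, logistic flow, manifolds with corners}

\begin{abstract}
Friedman, Medina-Mardones and Sinha showed that, after enough time, the logistic flow of a cubulation turns the intersection of two geometric cochains into their cup product. We extend this cochain level identity to every operation of the standard $E_\infty$ structures on cubical and simplicial cochains, including all cup-$i$ products. One explicit bound on the flow time serves all operations, and this bound is optimal. We also prove a version for singular cochains, which those authors conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cochains of a space carry much more than a cup product. Steenrod's cup-$i$ products \cite{Ste47} measure its failure to commute, and they belong to an explicit $E_\infty$ structure, both on simplicial cochains \cite{MS03, BF04} and on cubical cochains \cite{KM21}. On a manifold $M$, cochains can also be represented by co-oriented maps $W \to M$ from manifolds with corners \cite{FMS22}. Counting the intersections of $W$ with the cells of a cubulation or triangulation gives a combinatorial cochain $\cI(W)$. In this paper we show that all the higher operations on such cochains are again intersection counts.

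The cup product of two cochains was treated by Friedman, Medina-Mardones and Sinha \cite[Theorem 1.1]{FMS21}. Let $\f_t$ be the logistic flow of a cubulated closed manifold, given on each cube by $\dot z_i = z_i(1-z_i)$. Their theorem states that if $W$ and $V$ are transverse to the cubulation, then $\f_t(W)$ and $\f_{-t}(V)$ are transverse for large $t$, and
\begin{equation} \label{E: FMS}
\cI\big(\f_t(W) \times_M \f_{-t}(V)\big) = \cI(W) \sms \cI(V).
\end{equation}
No bound on $t$ is given. They propose connecting the flow to cup-$i$ products and higher structures, and they conjecture an analogue of \eqref{E: FMS} for transverse smooth singular cochains.

Our construction is easiest to see for the cup-$i$ product on a simplex. Mark $i+2$ points
\begin{equation*}
z,\ \f_{2t}(z),\ \f_{4t}(z),\ \dots,\ \f_{2(i+1)t}(z)
\end{equation*}
on a flow line, and color them alternately red and blue. Count, with signs, the ways in which a convex combination of the red points can lie on $W$ while a convex combination of the blue points lies on $V$. For $i=0$ this is the left side of \eqref{E: FMS}. For $i=1$ it counts points of $V$ for which a secant of the flow line through the point meets $W$. In general the count is the value of $\cI(W) \sms_i \cI(V)$, up to the sign convention chosen for $\sms_i$.

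An arbitrary operation is a linear combination of \emph{circuits}, which are composites of diagonals, joins and permutations. We realize a circuit $\Gamma$ geometrically by replacing each diagonal with a pair of flows and each join with an interpolation. The flow times form a \emph{timing} $\bt$, which is \emph{$t$-separated} if different branches of the circuit are flowed for total times at least $2t$ apart. The result is a parameterized fiber product $\Gamma_\bt(W_1, \dots, W_r)$. Finally, to each $W$ transverse to the cells we attach a \emph{condition number} $\kappa(W) < \infty$, which is large when $W$ is close to being non-transverse. Our main result is the following.

\begin{theorem} \label{T: main1}
Let $M$ be a closed manifold with a smooth cubulation or a smooth ordered triangulation. Let $W_1, \dots, W_r$ be compact co-oriented manifolds with corners over $M$ that are transverse to the cells, and let $t>0$ satisfy
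\begin{equation*}
2 + 2\cosh t > \max_j \kappa(W_j).
\end{equation*}
Then, for every circuit $\Gamma$ with $r$ outputs and every $t$-separated timing $\bt$, the fiber product $\Gamma_\bt(W_1, \dots, W_r)$ is transverse over every cell, and
\begin{equation*}
\cI\big(\Gamma_\bt(W_1, \dots, W_r)\big) = \Gamma\big(\cI(W_1), \dots, \cI(W_r)\big)
\end{equation*}
as integral cochains. The bound on $t$ is best possible, already for the cup product.
\end{theorem}

The $W_j$ need not be transverse to one another, and they may coincide. The bound does not involve the arity or the degree of the operation. The circuit with one diagonal gives \eqref{E: FMS}, now with the optimal time. Circuits without joins give
\begin{equation*}
\cI\big(\f_{s_1}(W_1) \times_M \dots \times_M \f_{s_r}(W_r)\big) = \cI(W_1) \sms \dots \sms \cI(W_r)
\end{equation*}
whenever $s_j - s_{j+1} \geq 2t$ for all $j$.

All these fiber products are formed cell by cell, which is necessary because the logistic flow need not be differentiable across cells. In Section~\ref{S: smoothing} we convert them into geometric cochains that are smooth over $M$ and have the same intersection numbers. Working cell by cell also allows the cells to be singular simplices.

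\begin{theorem} \label{T: main2}
Let $M$ be a manifold without boundary and $\cW$ a countable collection of proper co-oriented manifolds with corners over $M$. There is a complex $S$ of smooth singular simplices transverse to $\cW$, whose chains include quasi-isomorphically into the singular chains of $M$, with the following property. For all $W, V \in \cW$ and all $t > \log 2$, the flowed pull-backs $\f_t(W)$ and $\f_{-t}(V)$ are transverse over every simplex of $S$, and \eqref{E: FMS} holds in $C^*(S)$.
\end{theorem}

The conjecture in \cite{FMS21} is stated informally, and Theorem~\ref{T: main2} is the precise form we give it. In Section~\ref{S: singular} we explain this choice and treat the higher operations as well.

We now describe the closest earlier work. Thorngren \cite{Tho18} and Tata \cite{Tat20} interpret the simplicial cup-$i$ products by intersecting one dual cell complex with a thickened and shifted copy of another, and Chen and Tata \cite{CT21} do the same on cubical lattices. Laplante-Anfossi and Williams \cite{LW23} describe cup-$i$ products through zonotopal tilings. These results concern binary operations and particular polyhedra, whereas Theorem~\ref{T: main1} concerns all operations and all transverse geometric cochains. The description of $E_\infty$ structures by diagonals and joins is due to Medina-Mardones \cite{Med18a}, as is their realization by cellular maps of simplices \cite{Med18b}. The cubical join is due to Kaufmann and Medina-Mardones \cite{KM21}. Restricting the logistic flow to a simplex inside the cube was suggested in \cite{FMS21}. On the additive side, Yu \cite{Yu26} has shown that $\cI$ induces an isomorphism in cohomology for every cubulated manifold, and transverse singular simplices are studied in \cite{FMS26}, on which Theorem~\ref{T: main2} relies.

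Section~\ref{S: topology} recalls the combinatorial operations. Section~\ref{S: geometric} recalls geometric cochains and introduces condition numbers. In Section~\ref{S: logistic} we realize circuits by flows and prove the estimate on which everything else rests. The comparison theorem is proved in Section~\ref{S: comparison}. Section~\ref{S: collars} treats infinite complexes, singular cochains and smoothing.

\section{Cubical and simplicial topology} \label{S: topology}

\subsection{Complexes}

A \textbf{cell} of dimension $n$ is either the cube $\interval^n = [0,1]^n$ or the simplex
\begin{equation*}
\triangle^n = \{ z \in \R^n \mid 1 \geq z_1 \geq \dots \geq z_n \geq 0 \}.
\end{equation*}
Both are oriented as subsets of $\R^n$, and $\norm{\cdot}$ always denotes the $L^\infty$ norm. The \textbf{barycentric coordinates} on $\triangle^n$ are $p_v = z_v - z_{v+1}$ for $0 \leq v \leq n$, where $z_0 = 1$ and $z_{n+1} = 0$. The vertex $v$ is the point with $p_v = 1$.

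The \textbf{face inclusions} of cubes are generated by inserting a coordinate $0$ or $1$. Those of simplices are generated by prepending $1$, repeating a coordinate, or appending $0$. Faces are oriented through these inclusions. We write $\mathring F$ for the interior of a face $F$ and $TF \subseteq \R^n$ for its tangent space.

A \textbf{complex} $X$ is a collection of cubes, or a collection of simplices, glued along face inclusions. In other words, it is a precubical or semi-simplicial set. It may be infinite. We write $|X|$ for its realization, and $C_*(X)$ and $C^*(X)$ for its integral cellular chains and cochains. The cubical complexes of \cite{FMS21} and ordered simplicial complexes are examples.

\subsection{Cochain operations}

The chains of a cell $E$ have a \textbf{diagonal} $\Delta \colon C_*(E) \to C_*(E)^{\otimes 2}$ of degree $0$ and a \textbf{join} $\ast \colon C_*(E)^{\otimes 2} \to C_*(E)$ of degree $1$. For a simplex they are
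\begin{gather*}
\Delta [v_0, \dots, v_k] = \sum_{i} [v_0, \dots, v_i] \otimes [v_i, \dots, v_k], \\
[v_0, \dots, v_k] \ast [v_{k+1}, \dots, v_m] = (-1)^k [v_0, \dots, v_m],
\end{gather*}
where the last symbol is alternating in its vertices. For the interval, $\Delta$ is given by the same formula, and the only non-zero joins are $[0] \ast [1] = [0,1] = -[1] \ast [0]$. On $C_*(\interval^n) = C_*(\interval)^{\otimes n}$ we use the tensor product diagonal, which is Serre's, and the join
\begin{equation} \label{E: cubical join}
x \ast y = (-1)^{\dim x} \sum_{i=1}^n \aug(y_{<i}) \aug(x_{>i}) \; x_{<i} \otimes (x_i \ast y_i) \otimes y_{>i}
\end{equation}
of \cite{KM21}. Here $x = x_1 \otimes \dots \otimes x_n$ and $y = y_1 \otimes \dots \otimes y_n$ are faces, and the augmentation $\aug$ is $1$ on vertices and $0$ on other faces.

\begin{definition}
A \textbf{circuit} $\Gamma$ is a finite sequence of steps performed on an ordered list of \textbf{wires}. At the start the list consists of one wire, the \textbf{input}. A \textbf{split} replaces a wire by two adjacent new wires, a left one and a right one. A \textbf{join} replaces two adjacent wires by one new wire. A \textbf{permutation} reorders the list. The wires in the final list are the \textbf{outputs}. We always write $r$ for the number of outputs and $d$ for the number of joins. When working with simplices, we require that all splits precede all joins.
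\end{definition}

Applying $\Delta$ at splits and $\ast$ at joins, with the Koszul sign rule, gives a map $\Gamma_* \colon C_*(E) \to C_*(E)^{\otimes r}$ of degree $d$. For cochains $\alpha_j$ on a complex $X$ and a cell $E$ of $X$ we set
\begin{equation*}
\Gamma(\alpha_1, \dots, \alpha_r)(E) = (\alpha_1 \otimes \dots \otimes \alpha_r)\big(\Gamma_*[E]\big).
\end{equation*}
As in \cite{FMS21}, tensor products of cochains are evaluated factor by factor with no further sign.

The following facts identify these operations with the standard ones. They are not used in the proofs. The augmentation, diagonal and join generate a prop whose one-input part is an $E_\infty$ operad \cite{Med18a}, and this operad acts on cubical cochains by the formulas above \cite{KM21}. Its relations eliminate the augmentation in arity $r \geq 1$, so there it is spanned by circuits.

In the simplicial case the splits form a planar tree with $r+d$ leaves. Sending each leaf to the output it feeds defines a surjection $u \colon \{1, \dots, r+d\} \to \{1, \dots, r\}$, and every surjection occurs. Up to a sign depending only on $\Gamma$ and the degrees of the $\alpha_j$, the operation $\Gamma$ is the action of $u$ in the surjection operad of \cite{MS03, BF04}; see \cite{Med18a}. The cup-$i$ product corresponds to the sequence $u = (1,2,1,2,\dots)$ of length $i+2$.

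\section{Geometric cochains} \label{S: geometric}

\subsection{Manifolds with corners and intersections}

Let $M$ be a smooth manifold without boundary. Following \cite{FMS21}, a \textbf{c-manifold over $M$} is a manifold with corners $W$ with a smooth, proper, co-oriented map $r_W \colon W \to M$. Its codimension is $|W| = \dim M - \dim W$. These objects represent geometric cochains. Where $r_W$ is an immersion, a co-orientation is an orientation of the normal bundle.

For a point $w$ of a manifold with corners $W$, let $T^\circ_w W$ be the tangent space of the stratum containing $w$. Two maps from manifolds with corners to $M$ are \textbf{transverse} if, at every coincidence, the images of the two spaces $T^\circ$ span the tangent space of $M$. Their fiber product is then a manifold with corners \cite{Joy12}.

Let $Z$ be a c-manifold of codimension $q$ over a manifold $N$ without boundary. Let $P$ be a compact oriented manifold with corners of dimension $q$, and let $\phi \colon P \to N$ be transverse to $Z$. The \textbf{intersection number} $\phi \cdot Z$ counts the points of $P \times_N Z$, each with the sign comparing the orientation of $P$ to the normal orientation of $Z$. Let $A$ and $A'$ be the images of $Z$ and $\partial Z$, which are closed. For dimension reasons $\phi$ is a map of pairs
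\begin{equation} \label{E: pair}
(P, \partial P) \to (N \setminus A',\ N \setminus A).
\end{equation}
We use the classical fact that $\phi \cdot Z = \iota_Z(\phi_*[P])$ for a homomorphism
\begin{equation} \label{E: Thom}
\iota_Z \colon H_q(N \setminus A',\ N \setminus A) \to \Z,
\end{equation}
namely evaluation of the Thom class of $Z$.

\begin{definition}
A \textbf{complex over $M$} is a complex $X$ with a map $h \colon |X| \to M$ whose restriction $h_E \colon E \to M$ to each cell is smooth. A c-manifold $W$ over $M$ is \textbf{transverse to $X$} if it is transverse to every $h_E$. In that case $\cI(W) \in C^{|W|}(X)$ is defined by $\cI(W)(E) = h_E \cdot W$.
\end{definition}

Smooth cubulations and triangulations are the case in which $h$ is a homeomorphism and each $h_E$ is a smooth embedding.

\subsection{Condition numbers}

Put $g(z) = z(1-z)$. Each cell $E$ carries a linear family of vector fields $\xi_a$ tangent to all of its faces. On $\interval^n$, for $a \in \R^n$, the $i$th coordinate of $\xi_a(y)$ is $a_i\, g(y_i)$, and we set
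\begin{equation*}
B(y) = \{ \xi_a(y) \mid \norm{a} \leq 1 \}.
\end{equation*}
On $\triangle^n$, for $a \in \R^{n+1}$, the barycentric components of $\xi_a(y)$ are $p_v(y) \big(a_v - \bar a(y)\big)$, where $\bar a(y) = \sum_v p_v(y) a_v$, and we set
\begin{equation*}
B(y) = \{ \xi_a(y) \mid \norm{a} \leq \tfrac12 \}.
\end{equation*}
In both cases $B(y)$ spans $T^\circ_y E$, and
\begin{equation} \label{E: box}
|\eta_i| \leq g(y_i) \quad \text{for all } \eta \in B(y) \text{ and } 1 \leq i \leq n.
\end{equation}
For the simplex this holds because $y_i = \sum_{v \geq i} p_v$, so that the $i$th coordinate of $\xi_a(y)$ is $\sum_{v \geq i > v'} p_v p_{v'} (a_v - a_{v'})$.

Transversality says that, modulo directions along $W$, every vector at $y$ is a multiple of an element of $B(y)$. The condition number records how large a multiple is needed.

\begin{definition}
Let $W$ be transverse to $X$ and let $E$ be an $n$-cell of $X$. The \textbf{condition number} $\kappa_E(W)$ is the infimum of the $\kappa \geq 0$ with the following property. Whenever $h_E(y) = r_W(w)$ and $\eta \in \R^n$ has $\norm{\eta} \leq 1$, there is $\xi \in \kappa B(y)$ with
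\begin{equation*}
D_y h_E(\eta - \xi) \in D r_W(T^\circ_w W).
\end{equation*}
We set $\kappa(W) = \sup_E \kappa_E(W)$.
\end{definition}

For example, if $W$ is the point $y$ of an edge in a cubulated circle, then $\kappa(W) = 1/g(y)$.

\begin{lemma} \label{L: finite}
The number $\kappa_E(W)$ is finite. Hence so is $\kappa(W)$ if $X$ is finite.
\end{lemma}

\begin{proof}
The set of pairs $(y,w)$ with $h_E(y) = r_W(w)$ is compact because $r_W$ is proper. So it suffices to find a bound near one pair $(y_0, w_0)$. In a corner chart at $w_0$, the constant subspace $L = T^\circ_{w_0} W$ is contained in $T^\circ_w W$ for all nearby $w$. The linear maps
\begin{equation*}
(a, l) \mapsto D_y h_E(\xi_a(y)) + D_w r_W(l), \qquad l \in L,
\end{equation*}
depend continuously on $(y,w)$, and by transversality the one at $(y_0, w_0)$ is onto. Nearby they therefore have uniformly bounded right inverses. Apply these to $D_y h_E(\eta)$.
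\end{proof}

\section{Logistic flow} \label{S: logistic}

\subsection{Flow and rates} \label{S: rates}

The \textbf{logistic flow} of the interval is
\begin{equation*}
\f_s(z) = \frac{e^s z}{1 - z + e^s z}.
\end{equation*}
Applied in each coordinate, it gives a flow on every cell. It commutes with face inclusions, and so it acts on $|X|$ for every complex $X$.

On a cubulated manifold this flow is smooth on each cube, but it need not be differentiable on the manifold. For example, cubulate the sphere by radial projection of $\partial \interval^3$. The three edges at the vertex $(1,0,0)$ have pairwise distinct tangent lines. A derivative of $\f_s$ there would scale these lines by $e^{-s}$, $e^s$ and $e^s$, which no linear map of the plane does for $s \neq 0$. We therefore differentiate only inside cells.

In the coordinate $\ell(z) = \log\big(z/(1-z)\big)$ the flow is translation by $s$, and
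\begin{equation*}
1/g(z) = 2 + 2\cosh \ell(z).
\end{equation*}
We say that a point $z \in (0,1)$ moves at \textbf{rate} $\theta$ if its velocity is $\theta g(z)$, that is, if $\ell(z)$ has velocity $\theta$. Then $\f_s(z)$ also moves at rate $\theta$. For the rest of the paper $t>0$, and
\begin{equation*}
\epsilon_t = \frac{1}{2 + 2\cosh t}.
\end{equation*}

\begin{lemma} \label{L: Helly}
Let $y^1, \dots, y^m \in (0,1)$ satisfy $|\ell(y^j) - \ell(y^k)| \geq 2t$ for $j \neq k$, and let $|\eta^k| \leq g(y^k)$. Then there is $\theta \in \R$ with $|\theta g(y^k) - \eta^k| \leq \epsilon_t$ for all $k$.
\end{lemma}

\begin{proof}
The $k$th condition confines $\theta$ to a closed interval with center in $[-1,1]$ and radius $\epsilon_t / g(y^k)$. If $|s - s'| \geq 2t$, then
\begin{equation*}
\cosh s + \cosh s' = 2 \cosh \tfrac{s+s'}{2} \cosh \tfrac{s-s'}{2} \geq 2 \cosh t.
\end{equation*}
So any two of the radii have sum at least $2$, and any two of the intervals meet. Finitely many intervals that meet pairwise have a common point.
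\end{proof}

\subsection{Timed circuits}

\begin{definition}
A \textbf{timing} $\bt$ of a circuit assigns a real number to each of the two wires leaving each split. The time of a directed path of wires is the sum of the numbers along it. The timing is \textbf{$t$-separated} if the following holds at every split: the time of any path to an output that starts with the right wire exceeds, by at least $2t$, the time of any path to an output that starts with the left wire.
\end{definition}

The $t$-separated timings form a convex set. One of them gives the left and right wires of a split the times $-2^k t$ and $2^k t$, where $k$ is the largest number of further splits on a path from that split. If all splits precede all joins, one may instead give the leaves of the splitting tree any times that increase from left to right in steps of at least $2t$, and give its other wires time $0$.

We now define the \textbf{flow map}
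\begin{equation*}
\Phi = (\Phi^1, \dots, \Phi^r) \colon \interval^d \times E \to E^r
\end{equation*}
of a timed circuit on a cell $E$. Each join has its own parameter in $\interval$, and the factors of $\interval^d$ are ordered from the last join to the first. Place the point $z \in E$ on the input. A split with times $s$ and $s'$ turns a point $x$ into $(\f_s(x), \f_{s'}(x))$. A join with parameter $\lambda$ turns $(x, x')$ into the point with coordinates
\begin{equation} \label{E: geometric join}
(1 - \omega_i)\, x_i + \omega_i\, x'_i,
\end{equation}
for weights $\omega_i \in [0,1]$ specified next. The points on the outputs give the value of $\Phi$.

On a simplex we take $\omega_i = \lambda$, so that joins are convex combinations.

On a cube the coordinates have to move one at a time, on a schedule compatible with passing to faces. Fix a smooth function $\chi \colon \R \to [0,1]$ that is $0$ on $(-\infty, 0]$, is $1$ on $[1, \infty)$, and has $\chi' > 0$ on $(0,1)$. Let $R$ be the largest absolute value of the time of a path from the input to an output. Choose smooth \textbf{cutoffs} $\beta, \gamma \colon \interval \to [0,1]$, the same for all cubes, such that
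\begin{enumerate}
\item[(i)] $\beta(z) = 1$ whenever $|\ell(z)| \leq R + t$,
\item[(ii)] $\gamma(z) = 1$ whenever $\beta(z) \neq 0$,
\item[(iii)] $\gamma(0) = \gamma(1) = 0$.
\end{enumerate}
With $z$ the point on the input and $\mu = \lambda/(1-\lambda)$, set
\begin{equation*}
\omega_i = \big(1 - \beta(z_i)\big)\, \chi(\mu) + \beta(z_i)\, \chi(\mu - \mu_i), \qquad \mu_i = 1 + \sum_{k > i} \gamma(z_k).
\end{equation*}
These weights are smooth, and they go from $0$ at $\lambda = 0$ to $1$ near $\lambda = 1$. We call $(\mu_i, \mu_i + 1)$ the \textbf{window} of the coordinate $i$. By (ii), the windows of the coordinates with $\beta(z_i) \neq 0$ are pairwise disjoint. They are also disjoint from $(0,1)$.

\begin{lemma} \label{L: natural}
The flow maps commute with face inclusions. Moreover, the cutoffs can be chosen so that each $\Phi^j(\lambda, -)$ is a diffeomorphism of $E$ preserving all faces.
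\end{lemma}

\begin{proof}
On a simplex, $\Phi^j(\lambda, -)$ applies one convex combination of logistic maps to every coordinate. This combination is an increasing diffeomorphism of $\interval$, and both claims follow.

On a cube, a coordinate equal to $0$ or $1$ keeps its value on all wires, and by (iii) it does not affect the other weights. This gives the first claim. The $i$th coordinate of $\Phi^j$ is $G(z_i, \omega)$, where $\omega \in \interval^d$ lists the $i$th weights of the joins. Here $G$ is smooth, $\partial_z G > 0$, $G(0, \omega) = 0$ and $G(1, \omega) = 1$. Thus $\norm{\partial_\omega G} \leq C g(z)$ for a constant $C$. Since $|\partial \omega_i / \partial z_i| \leq |\beta'(z_i)|$, we get $\partial \Phi^j_i / \partial z_i > 0$ once $g \beta' = d\beta / d\ell$ is uniformly small. This can be arranged because $\ell$ ranges over all of $\R$. As $\Phi^j_i$ depends only on the $z_k$ with $k \geq i$, the map is then a diffeomorphism.
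\end{proof}

The second claim is needed only for the geometric interpretation below. Condition (iii) is needed only for compatibility with faces. When working on a single cube we allow any cutoffs satisfying (i) and (ii), such as $\beta = \gamma = 1$.

\subsection{Velocities}

The next estimate says that the outputs of a circuit can be moved independently of one another, up to an error that does not depend on the circuit.

\begin{proposition} \label{P: velocities}
Let $\Phi$ be the flow map of a circuit with a $t$-separated timing, and let $\Phi(\lambda, z) = (y^1, \dots, y^r)$. For any vectors $\eta^j \in B(y^j)$ there is $\zeta \in T^\circ_{(\lambda, z)}(\interval^d \times E)$ with
\begin{equation*}
\norm{D\Phi^j(\zeta) - \eta^j} \leq \epsilon_t \quad \text{for all } j.
\end{equation*}
\end{proposition}

\begin{proof}[Proof for simplices]
Consider first one join $x'' = (1-\lambda) x + \lambda x'$. Give $x$ and $x'$ the velocities $\xi_a(x)$ and $\xi_a(x')$, and give $\lambda$ the velocity $g(\lambda)\big(\bar a(x') - \bar a(x)\big)$, which vanishes if $\lambda \in \{0,1\}$. Then $p_v(x'')$ has velocity
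\begin{equation*}
(1-\lambda)\, p_v(x) \big(a_v - \bar a(x'')\big) + \lambda\, p_v(x') \big(a_v - \bar a(x'')\big).
\end{equation*}
That is, $x''$ has velocity $\xi_a(x'')$.

Let $x^k = \f_{t_k}(z)$ be the points on the leaves of the splitting tree, and let $u(k)$ be the output fed by the $k$th leaf. The times $t_k$ differ pairwise by at least $2t$. Write $\eta^j = \xi_{a^j}(y^j)$ with $\norm{a^j} \leq \frac12$, and put $\nu^k = \xi_{a^{u(k)}}(x^k) \in B(x^k)$. By the first paragraph there is $\dot\lambda \in T^\circ_\lambda \interval^d$ which, together with the velocities $\nu^k$ on the leaves, produces exactly the velocities $\eta^j$ on the outputs.

We now choose $\dot z$ one coordinate at a time. If $z_i \in \{0,1\}$, then all $\nu^k_i$ vanish and we take $\dot z_i = 0$. Otherwise \eqref{E: box} and Lemma~\ref{L: Helly} give a rate for $z_i$ such that $|\dot x^k_i - \nu^k_i| \leq \epsilon_t$ for all $k$. If $z_i = z_{i+1}$, then $x^k_i = x^k_{i+1}$ and $\nu^k_i = \nu^k_{i+1}$, and we make the same choice for both coordinates. Thus $\dot z \in T^\circ_z E$.

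Take $\zeta = (\dot\lambda, \dot z)$. Then $D\Phi^j(\zeta) - \eta^j$ is a convex combination of the vectors $\dot x^k - \nu^k$, so its norm is at most $\epsilon_t$.
\end{proof}

\begin{proof}[Proof for cubes]
Call the coordinate $i$ \emph{active} if $|\ell(z_i)| < R + t$. Call a join \emph{open for $i$} if $i$ is active and the number $\mu$ of that join lies in the window of $i$. A join is open for at most one coordinate.

We move only the active coordinates of $z$ and the parameters of open joins. All of these lie in $(0,1)$, so the resulting vector $\zeta$ is tangent to the stratum. Both cutoffs are constant near the value of an active coordinate. Together with the disjointness of the windows, this shows that the weight $\omega_i$ of a join has velocity zero unless the join is open for $i$. If it is open for $i$, then this velocity can be prescribed at will, because $\chi' > 0$ on $(0,1)$. We may therefore treat each coordinate separately.

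Suppose $i$ is not active. Then every $y^j_i$ has velocity zero. It lies between $\f_{-R}(z_i)$ and $\f_R(z_i)$, since flows are monotone and joins interpolate. Hence $|\ell(y^j_i)| \geq t$ and $|\eta^j_i| \leq g(y^j_i) \leq \epsilon_t$, as required.

Now fix an active coordinate $i$. By the value of a wire we mean the $i$th coordinate of the point on it. A join that is not open for $i$ has $\omega_i \in \{0,1\}$. Call a join \emph{free} if it is open for $i$ and its two incoming values differ. At a join that is not free, the outgoing value equals each incoming value that has a positive coefficient in \eqref{E: geometric join}. Call a directed path \emph{rigid} if it passes through no free join and enters every join by a wire with positive coefficient. Along a rigid path the value changes only by the flows at the splits.

For a wire $e$, let $O(e)$ be the set of outputs that can be reached from $e$ by a rigid path, and consider the interval
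\begin{equation*}
J(e) = \big\{ \theta \in \R \ \big|\ |\theta g(y^j_i) - \eta^j_i| \leq \epsilon_t \text{ for all } j \in O(e) \big\}.
\end{equation*}
Two rigid paths from $e$ to distinct outputs $j$ and $k$ first part at a split. Since the timing is $t$-separated, $|\ell(y^j_i) - \ell(y^k_i)| \geq 2t$. So $J(e)$ is non-empty by Lemma~\ref{L: Helly}.

We go through the circuit from the input, arranging that the value of each wire $e$ moves at a rate in $J(e)$. The rate of the input is ours to choose. At a split, both new wires inherit the rate, and their intervals contain that of the old wire. At a join that is not free, we keep the parameter fixed. The outgoing rate is then a convex combination of the rates of the incoming wires with positive coefficient, and these wires have the same interval as the outgoing one. At a free join, the outgoing velocity contains the term $\dot\omega_i (x'_i - x_i)$, so it can be prescribed at will. Finally, the $j$th output $e$ has $O(e) = \{j\}$, which gives the required estimate.
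\end{proof}

\section{Flow comparison theorem} \label{S: comparison}

\subsection{Statement}

Let $X$ be a complex over a manifold $M$ without boundary, and let $W_1, \dots, W_r$ be c-manifolds over $M$ transverse to $X$. Throughout this section
\begin{equation*}
Z = W_1 \times \dots \times W_r \to M^r, \qquad q = |W_1| + \dots + |W_r|.
\end{equation*}
We give $Z$ the product co-orientation, normalized so that at immersed points its normal space is the ordered sum of those of the $W_j$. We write $h_E^r \colon E^r \to M^r$ for the product of $r$ copies of $h_E$.

\begin{definition}
Let $\Gamma$ be a circuit with timing $\bt$. The \textbf{parameterized fiber product} $\Gamma_\bt(W_1, \dots, W_r)$ assigns to each cell $E$ the space
\begin{equation*}
\big\{ (\lambda, z, w) \in \interval^d \times E \times Z \ \big|\ h_E \Phi^j(\lambda, z) = r_{W_j}(w_j) \text{ for all } j \big\}
\end{equation*}
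with its projection to $E$. It is \textbf{transverse over $E$} if $h_E^r \circ \Phi$ is transverse to $Z$. If in addition $\dim E = q - d$, we set
\begin{equation*}
\cI\big(\Gamma_\bt(W_1, \dots, W_r)\big)(E) = (h_E^r \circ \Phi) \cdot Z.
\end{equation*}
\end{definition}

By Lemma~\ref{L: natural}, this is a $d$-parameter family of fiber products of isotopic copies of the pull-backs of the $W_j$ to $E$, and the spaces over different cells fit together along faces. When they are all transverse they form a family of compact manifolds with corners over the cells, much like the mock bundles of \cite{BRS76, FRS03}.

\begin{theorem} \label{T: comparison}
Let $E$ be a cell of $X$ with $2 + 2\cosh t > \max_j \kappa_E(W_j)$. For every circuit $\Gamma$ with $r$ outputs and every $t$-separated timing $\bt$:
\begin{enumerate}
\item $\Gamma_\bt(W_1, \dots, W_r)$ is transverse over $E$, and
\item if $\dim E = q - d$, then
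\begin{equation*}
\cI\big(\Gamma_\bt(W_1, \dots, W_r)\big)(E) = \Gamma\big(\cI(W_1), \dots, \cI(W_r)\big)(E).
\end{equation*}
\end{enumerate}
\end{theorem}

For a single split with times $-t$ and $t$, the space over $E$ is the part of $\f_t(W_1) \times_M \f_{-t}(W_2)$ lying over $E$, and our signs are those of \cite{FMS21}. If the flow is smooth on $M$, then transversality over all cubes implies that $\f_t(W_1)$ and $\f_{-t}(W_2)$ are transverse and that their fiber product is transverse to the cubulation. This recovers the first part of \cite[Theorem 1.1]{FMS21}. A split followed by a transposition recovers the second.

Taking all inputs equal gives geometric cochain level formulas for Steenrod operations. For instance, if $W$ has no boundary, the red and blue count of the Introduction with $V = W$ represents $\mathrm{Sq}^{|W|-i}[\cI(W)]$ modulo $2$. The cochain operations of \cite{KM20} for odd primes are linear combinations of circuits, so they are covered as well.

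\subsection{Transversality}

\begin{proposition} \label{P: transversality}
Part (1) of Theorem~\ref{T: comparison} holds. On a cube it holds for all cutoffs satisfying (i) and (ii).
\end{proposition}

\begin{proof}
Choose $\kappa$ with $\max_j \kappa_E(W_j) < \kappa < 1/\epsilon_t$. Let $(\lambda, z, w)$ be a point of the fiber product, let $y^j = \Phi^j(\lambda, z)$, and let $n = \dim E$. The derivative of $h_E^r$ induces a linear map
\begin{equation*}
\pi \colon (\R^n)^r \to N = \bigoplus_j T_{r_{W_j}(w_j)} M \big/ D r_{W_j}(T^\circ_{w_j} W_j),
\end{equation*}
which is onto because each $W_j$ is transverse to $h_E$. Let $H \subseteq N$ be the image of $T^\circ_{(\lambda, z)}(\interval^d \times E)$ under $\pi \circ D\Phi$. We must show that $H = N$.

Let $U$ be the image under $\pi$ of the unit ball. The definition of the condition number and Proposition~\ref{P: velocities} give
\begin{equation*}
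U \subseteq \kappa\, \pi\big(B(y^1) \times \dots \times B(y^r)\big) \subseteq H + \kappa \epsilon_t\, U.
\end{equation*}
So the image $\overline U$ of $U$ in $N/H$ is a bounded set with $\overline U \subseteq \kappa \epsilon_t \overline U$. Since $\kappa \epsilon_t < 1$, it is zero. As $U$ spans $N$, we conclude that $H = N$.
\end{proof}

\subsection{Cellular approximation}

Products of cells carry the product cell structure, and we identify their cellular chains with tensor products.

\begin{lemma} \label{L: cellular}
Let $\Gamma$ be a circuit and $E$ a cell. If $E$ is a cube, take $\beta = \gamma = 1$. For every $\delta > 0$ there are a $t$-separated timing and a cellular map $\Phi_0 \colon \interval^d \times E \to E^r$ with
\begin{equation*}
\sup \norm{\Phi - \Phi_0} < \delta \quad \text{and} \quad (\Phi_0)_*[\interval^d \times E] = \Gamma_*[E].
\end{equation*}
\end{lemma}

\begin{proof}
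The weights now depend only on the parameters. So $\Phi$ is a composite of maps between spaces $\interval^{d'} \times E^{r'}$, one for each step, in which a join uses up the last remaining parameter. We examine the steps separately. Permutations are cellular and induce the Koszul signs.

\emph{Joins.} We claim that the join $\interval \times E \times E \to E$ is cellular and sends $\interval \times F \times F'$ to $F \ast F'$ on chains. Its restrictions to $\lambda = 0$ and $\lambda = 1$ are projections.

For faces $F = [v_0, \dots, v_k]$ and $F' = [v_{k+1}, \dots, v_m]$ of a simplex, the image of $\interval \times F \times F'$ is the face spanned by all the $v_i$. If a vertex is repeated, this face has dimension less than $m$. Otherwise the map is a diffeomorphism on interiors. Moving the direction $\partial_\lambda$ past the $k$ directions of $F$ gives the orientation $[v_0, \dots, v_m]$, so the sign is $(-1)^k$.

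For a cube, $\mu_i = 1 + n - i$, so the coordinates move in the order $n, \dots, 1$. During the window of $i$ the image of $F \times F'$ lies in $F_{<i} \times \interval \times F'_{>i}$. This face has dimension at most $\dim F + \dim F' + 1$, with equality only if $F_{\geq i}$ and $F'_{\leq i}$ are vertices. In that case the $i$th coordinate traces the chain $F_i \ast F'_i$, and moving $\partial_\lambda$ past $F_{<i}$ contributes $(-1)^{\dim F}$. Summing over the windows gives \eqref{E: cubical join}.

This proves the claim. When further factors stand to the left of the two being joined, moving the parameter past them produces the Koszul sign of $1 \otimes \ast \otimes 1$.

\emph{Splits.} Let $\Sigma^\tau = (\f_{-\tau}, \f_\tau) \colon E \to E \times E$ for $\tau > 0$, and put $\delta_\tau = 1/(1 + e^\tau)$. Let $\psi \colon \interval \to \interval$ be $0$ on $[0, \delta_\tau]$, be $1$ on $[1 - \delta_\tau, 1]$, and be affine in between. Let $\Sigma^\tau_0$ be $\Sigma^\tau$ followed by $\psi$ in every coordinate, so that $\norm{\Sigma^\tau - \Sigma^\tau_0} \leq \delta_\tau$.

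On the interval, $\Sigma^\tau_0$ runs monotonically from $(0,0)$ to $(0,1)$ for $z \leq \frac12$, and then from $(0,1)$ to $(1,1)$. So it is cellular and induces $\Delta$. The same holds on cubes, by taking products. On $\triangle^n$, the region where $z_k \geq \frac12 \geq z_{k+1}$ is mapped onto $[0, \dots, k] \times [k, \dots, n]$. Over the interior of that face the map is a homeomorphism that is increasing in each coordinate. Since $\Sigma^\tau_0$ commutes with face inclusions, it is again cellular and induces $\Delta$.

\emph{Composition.} We choose the times from the last step backwards. Suppose that the composite $\Psi$ of the later steps satisfies $\sup \norm{\Psi - \Psi_0} < \delta$, where $\Psi_0$ is the composite of their cellular models. Precomposing both maps with a join or a permutation preserves this inequality. For a split, with identity factors suppressed,
\begin{equation*}
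\sup \norm{\Psi \Sigma^\tau - \Psi_0 \Sigma^\tau_0} \leq \sup \norm{\Psi - \Psi_0} + \sup \norm{\Psi_0 \Sigma^\tau - \Psi_0 \Sigma^\tau_0}.
\end{equation*}
The right side is less than $\delta$ for large $\tau$, because $\Psi_0$ is uniformly continuous. The later times are already fixed, so for large $\tau$ the separation condition also holds at this split.
\end{proof}

\subsection{The proof of Theorem~\ref{T: comparison}}

The times in Lemma~\ref{L: cellular} may be enormous. Transversality allows us to move to them from any $t$-separated timing without changing the count.

\begin{proposition} \label{P: count}
Let $\dim E = q - d$. Suppose that $\Gamma_\bt(W_1, \dots, W_r)$ is transverse over $E$ for all $t$-separated timings and, if $E$ is a cube, for all cutoffs satisfying (i) and (ii). Then part (2) of Theorem~\ref{T: comparison} holds for all of these.
\end{proposition}

\begin{proof}
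Put $P = \interval^d \times E$, which has dimension $q$. By hypothesis, each of the maps $h_E^r \circ \Phi$ is a map of pairs as in \eqref{E: pair}. By \eqref{E: Thom}, its intersection number with $Z$ is therefore constant along any path of such timings and cutoffs.

If $E$ is a cube, deform first $\gamma$ and then $\beta$ linearly to the constant $1$. Conditions (i) and (ii) hold throughout, and afterwards they hold for every timing. Since the $t$-separated timings form a convex set, it now suffices to compute the intersection number for one of them.

Let $K^m$ be the $m$-skeleton of $E^r$, and let $A$ and $A'$ be the images of $Z$ and $\partial Z$. The map $h_E^r$ is transverse to $Z$, so it sends $K^{q-1}$ into the complement of $A$ and $K^q$ into the complement of $A'$. By compactness, the same is true of the $\delta$-neighborhoods of these skeleta for some $\delta > 0$. Take the timing and the map $\Phi_0$ that Lemma~\ref{L: cellular} provides for this $\delta$.

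The straight-line homotopy from $\Phi$ to $\Phi_0$ stays in the convex set $E^r$. Composed with $h_E^r$, it is a homotopy of maps of pairs \eqref{E: pair}. Moreover $\Phi_0$ sends the fundamental class of $(P, \partial P)$ to $\Gamma_*[E] \in C_q(E^r) = H_q(K^q, K^{q-1})$. Hence
\begin{equation*}
(h_E^r \circ \Phi) \cdot Z = \iota_Z\big( (h_E^r)_* \Gamma_*[E] \big).
\end{equation*}

It remains to evaluate $\iota_Z \circ (h_E^r)_*$ on a $q$-dimensional face $F_1 \times \dots \times F_r$. If $\dim F_j = |W_j|$ for all $j$, the value is $\prod_j \cI(W_j)(F_j)$, by our choice of co-orientation. Otherwise $\dim F_j < |W_j|$ for some $j$. Then $F_j$ misses $W_j$, and the value is $0$. So this functional is $\cI(W_1) \otimes \dots \otimes \cI(W_r)$, as required.
\end{proof}

Propositions~\ref{P: transversality} and~\ref{P: count} together prove Theorem~\ref{T: comparison}. \hfill\qedsymbol

\subsection{Optimality} \label{S: optimality}

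Theorem~\ref{T: main1} follows from Theorem~\ref{T: comparison}, apart from its last sentence, which we now make precise.

\begin{proposition} \label{P: sharp}
For every $\tau > 0$ and in every positive dimension there are a cubulated closed manifold and c-manifolds $W$ and $V$ over it, transverse to the cubulation, with
\begin{equation*}
\kappa(W) = \kappa(V) = 2 + 2\cosh \tau,
\end{equation*}
such that \eqref{E: FMS} fails for $t < \tau$ and transversality fails for $t = \tau$.
\end{proposition}

\begin{proof}
Let $E$ be an edge of a cubulated circle. Let $W$ be the point of $E$ with $\ell = -\tau$. Let $V$ be the closed arc that starts at the point of $E$ with $\ell = \tau$, passes through the terminal vertex of $E$, and ends at the midpoint of the adjacent edge. The condition numbers are the largest values of $1/g$ on $W$ and on $\partial V$, so both equal $2 + 2\cosh\tau$.

The cochain $\cI(W) \sms \cI(V)$ has value $\pm 1$ on $E$. Within $E$, the point $\f_t(W)$ has $\ell = t - \tau$, and $\f_{-t}(V)$ is the set where $\ell \geq \tau - t$. These are disjoint for $t < \tau$, and for $t = \tau$ the point is an endpoint of the arc. In higher dimensions, take the product of this example with a cubulated torus, which does not change the condition numbers.
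\end{proof}

The circle in this example is also a triangulated manifold, so the bound cannot be improved in the simplicial case either.

\section{Collars} \label{S: collars}

On an infinite complex the numbers $\kappa_E(W)$ can be unbounded, and then there may be no time that works on all cells. We remove this difficulty by a reparameterization of the cells that does not depend on $W$.

\subsection{Collar maps}

The \textbf{coordinate collar} of a cube or simplex is the self-map $c$ with $c(z)_i = \chi(3z_i - 1)$. The \textbf{barycentric collar} of a simplex is the self-map $c$ for which the barycentric coordinates of $c(z)$ are proportional to
\begin{equation*}
\chi\big(p_v - \tfrac12 |p|^2\big), \qquad \text{where } p = p(z) \text{ and } |p|^2 = \sum_v p_v^2.
\end{equation*}
These numbers are not all zero, since $\max_v p_v \geq |p|^2$. Both collars are smooth and commute with face inclusions, so they define self-maps of $|X|$. On each cell they are homotopic to the identity through face-preserving maps, by the straight-line homotopy. In particular they are onto.

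\begin{lemma} \label{L: collar}
Let $c$ be the coordinate collar of $\interval^n$ and $K_n = 9/2$, or let $c$ be the barycentric collar of $\triangle^n$ and $K_n = 64(n+2)^2$. Then $c$ maps a neighborhood of each face into that face. If $c(z) \in \mathring F$, then $D_z c$ restricts to an automorphism of $TF$, and there is a linear projection $\Pi_z \colon \R^n \to TF$ that maps the unit ball into $K_n B(z)$ and satisfies $D_z c = D_z c \circ \Pi_z$.
\end{lemma}

\begin{proof}
For the cube, the first claim is clear. The free coordinates of $F$ are those with $\frac13 < z_i < \frac23$. For these $g(z_i) > \frac29$, and we let $\Pi_z$ be the coordinate projection.

For the simplex, the first claim follows from $|p|^2 \geq 1/(n+1)$. The vertices of $F$ are the $v$ with $p_v > \frac12 |p|^2$. Let $k$ be their number and $\sigma$ the sum of their coordinates $p_v$. Write vectors in barycentric components, and for a vector $\eta$ put $e_v = \eta_v - \langle p, \eta \rangle$. If $\norm{\eta} \leq 1$, then $|\eta_v| \leq 2$ and $|e_v| \leq 4$.

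The derivative $D_z c$ takes values in $TF$. It kills $\eta$ exactly when $(e_v)_{v \in F}$ is a multiple of the probability vector $b$ on the vertices of $F$ that is proportional to $(\chi/\chi')(p_v - \frac12|p|^2)$. So a vector $\eta' \in TF$ has the same image as $\eta$ exactly when
\begin{equation*}
\eta'_v = e_v + m + s\, b_v \quad (v \in F), \qquad m = \langle p, \eta' \rangle,
\end{equation*}
for some $s \in \R$. Together with $\sum_v \eta'_v = 0$, this is equivalent to the following equations for $m$ and $s$, with sums over the vertices of $F$:
\begin{equation*}
s = -km - \sum e_v, \qquad \big(1 - \sigma + k \langle p, b \rangle\big)\, m = \sum p_v e_v - \langle p, b \rangle \sum e_v.
\end{equation*}
Since $k \langle p, b \rangle \geq \frac{k}{2} |p|^2 \geq \frac12 \sigma^2$, the coefficient of $m$ is at least $\frac12$. It is also at least $k \langle p, b \rangle$. So there is exactly one solution $\eta' = \Pi_z \eta$, and in particular $D_z c$ is injective on $TF$.

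If $\norm{\eta} \leq 1$, we get $|m| \leq 12$, $|s| \leq 16k$ and $|\eta'_v| \leq 16(n+2)$. Finally $\eta' = \xi_a(z)$, where $a_v = \eta'_v / p_v$ for $v \in F$ and $a_v = 0$ otherwise. As $p_v > 1/(2n+2)$ for $v \in F$, we have $\norm{a} \leq K_n / 2$.
\end{proof}

\begin{theorem} \label{T: uniform}
Let $h \colon |X| \to M$ be any complex over $M$, and let $W_1, \dots, W_r$ be transverse to $X$. Replace $h$ by $h \circ c$, where $c$ is a collar. Then the $W_j$ remain transverse to $X$, the cochains $\cI(W_j)$ do not change, and the conclusions of Theorem~\ref{T: comparison} hold over every $n$-cell in each of the following cases.
\begin{enumerate}
\item $X$ is cubical, $c$ is the coordinate collar, and $t > \log 2$.
\item $X$ is simplicial, $c$ is the barycentric collar, and $t > 2 \log(8n + 16)$.
\item $X$ is simplicial, $c$ is the coordinate collar, $\Gamma$ has no joins, and $t > \log 2$.
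\end{enumerate}
\end{theorem}

\begin{proof}
In the first two cases, Lemma~\ref{L: collar} shows that $Dc$ maps $T^\circ_z E$ onto $T^\circ_{c(z)} E$, so the $W_j$ remain transverse. It also shows that the new condition numbers on an $n$-cell are at most $K_n$. The stated bounds on $t$ give $2 + 2\cosh t > K_n$, so Theorem~\ref{T: comparison} applies.

In the third case $\Phi = (\f_{t_1}, \dots, \f_{t_r})$, where the $t_j$ differ pairwise by more than $2 \log 2$. All maps involved commute with face inclusions, so it suffices to check transversality at interior points $z$ of cells. Let $N_j$ be the set of $i$ with $\frac13 < \f_{t_j}(z_i) < \frac23$. This interval has length $2 \log 2$ in the coordinate $\ell$, so the sets $N_j$ are disjoint. The face containing $c(\f_{t_j}(z))$ in its interior has tangent space $\R^{N_j}$, and the derivative of $(c \f_{t_1}, \dots, c \f_{t_r})$ at $z$ maps onto $\prod_j \R^{N_j}$. Hence $(h_E \circ c)^r \circ \Phi$ is transverse to $Z$. For the circuit with no steps, this says that each $W_j$ remains transverse to $X$. Now Proposition~\ref{P: count} applies.

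In all cases $\cI(W_j)$ is unchanged by \eqref{E: Thom}, because $c$ is homotopic to the identity through face-preserving maps.
\end{proof}

In particular, after collaring, a single time works for all inputs and all operations on any cubulated or triangulated manifold, compact or not.

\subsection{Singular cochains} \label{S: singular}

Let $\cW$ be a countable collection of c-manifolds over $M$, and let $\Sing^\cW(M)$ be the simplicial set of smooth singular simplices transverse to every member of $\cW$. The main theorem of \cite{FMS26} states that the singular simplicial set of $M$ deformation retracts onto $\Sing^\cW(M)$.

Forgetting degeneracies, $\Sing^\cW(M)$ is a complex over $M$. So by Lemma~\ref{L: finite} and Theorem~\ref{T: comparison}, on any given transverse singular chain the comparison holds for all operations at once, as soon as $t$ exceeds a bound depending on the chain and the inputs. Collars remove this dependence.

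\begin{proof}[Proof of Theorem~\ref{T: main2}]
Let $c$ be the coordinate collar, and let $S$ consist of the simplices $\sigma \circ c$ with $\sigma \in \Sing^\cW(M)$. Since $c$ is onto and commutes with face inclusions, $\sigma \mapsto \sigma \circ c$ is an isomorphism of complexes $\Sing^\cW(M) \to S$. The straight-line homotopy from $c$ to the identity also commutes with face inclusions. Its prism operator shows that $\sigma \mapsto \sigma \circ c$ and $\sigma \mapsto \sigma$ are chain homotopic as maps into the singular chains of $M$. The second is a quasi-isomorphism by \cite{FMS26}, and hence so is the inclusion of $C_*(S)$. The remaining assertions are case (3) of Theorem~\ref{T: uniform}.
\end{proof}

The same proof covers products of any number of factors. With the barycentric collar it gives the comparison for every surjection operation, as an identity of singular $n$-cochains, whenever $t > 2\log(8n+16)$.

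Two features of Theorem~\ref{T: main2} call for comment. First, in general no single time works on all of $\Sing^\cW(M)$. Indeed, reparameterizing the edge in Proposition~\ref{P: sharp} produces every value of $\tau$ while $W$ and $V$ stay fixed. Second, the flow acts on the domains of the simplices and not on $M$, because the singular cup product need not come from any c-manifold over $M$. For example, let $W$ be the origin in $\R$. Then $\cI(W) \sms \cI(W)$ is non-zero on the affine $2$-simplex with vertices $-1, 1, -1$, and on its collared version. But there are no non-empty c-manifolds of codimension $2$ over $\R$.

\subsection{Smoothing} \label{S: smoothing}

We return to a closed manifold $M$ with a smooth cubulation or triangulation, and we identify $|X|$ with $M$. Our last task is to turn parameterized fiber products into c-manifolds over $M$.

\begin{lemma} \label{L: rho}
There is a map $\rho \colon M \to M$ with the following properties.
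\begin{enumerate}
\item It maps every cell into itself.
\item Every point has a neighborhood that $\rho$ maps smoothly into a single cell.
\item If $x \in \mathring E$ and $\rho(x) \in \mathring F$, then $D_x\rho(TE) \supseteq TF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c \colon M \to M$ be the collar of Lemma~\ref{L: collar}. It is smooth on each cell, hence Lipschitz, and it maps a neighborhood of each cell into that cell. We smooth it by Riemannian convolution \cite{GW73}. Fix a metric and a smooth radial probability density $k$ supported in the unit ball. For small $\delta > 0$ put
\begin{equation*}
c^\delta(x) = \int_{T_x M} c(\exp_x \delta v)\, k(v)\, dv,
\end{equation*}
where the average is taken in the coordinates of any cell containing $x$. The choice of cell does not matter, since face inclusions are affine. Near a point of $\mathring G$ the average can be computed in $G$, so there $c^\delta$ is a smooth map into $G$. Thus $\rho = c \circ c^\delta$ satisfies (1) and (2).

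We need one property of the derivative. Suppose that $\delta_m \to 0$, that $x_m \to x \in \mathring G$, and that $v_m \in T_{x_m} M$ converge to a vector $v$ tangent to $G$. Then
\begin{equation} \label{E: mollify}
D c^{\delta_m}(v_m) \to D_x (c|_G)(v).
\end{equation}
Indeed, the left side is an average of derivatives of $c$ at points close to $x$ in directions close to $v$. Almost all of these points are interior to top-dimensional cells containing $G$, and on each such cell $c$ is smooth up to the boundary.

Suppose that (3) fails at points $x_m$ for a sequence $\delta_m \to 0$. Passing to a subsequence, we may assume that $E$ and $F$ are fixed and that $x_m \to x \in \mathring G$ for a face $G$ of $E$. Let $c(x) \in \mathring G'$, so that $G' \subseteq G$. The points $y_m = c^{\delta_m}(x_m)$ converge to $c(x)$. Hence $c(y_m) \in G'$ for large $m$, and so $F \subseteq G'$.

By Lemma~\ref{L: collar} there is a subspace $L \subseteq TG'$ that $D_x c$ maps isomorphically onto $TF$. Regard $L$ as a space of constant vector fields on $E$. By \eqref{E: mollify}, the maps $D_{x_m} c^{\delta_m}|_L$ converge to this isomorphism. The projections $\Pi_{y_m}$ onto $TF$ are uniformly bounded, so $\Pi_{y_m} \circ D_{x_m} c^{\delta_m}$ maps $L$ onto $TF$ for large $m$. By Lemma~\ref{L: collar} again, so does $D_{x_m} \rho$. This is a contradiction, and so (3) holds for all small $\delta$.
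\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{T: main1}, the pull-back of $\Gamma_\bt(W_1, \dots, W_r)$ along $\rho$ is a compact c-manifold $Y$ over $M$. It is transverse to $X$, and
\begin{equation*}
\cI(Y) = \Gamma\big(\cI(W_1), \dots, \cI(W_r)\big).
\end{equation*}
\end{corollary}

\begin{proof}
The space $Y$ is the fiber product of $Z$ with the map
\begin{equation*}
\widehat\Phi \colon \interval^d \times M \to M^r, \qquad \widehat\Phi(\lambda, x) = \Phi(\lambda, \rho(x)).
\end{equation*}
This map is smooth by Lemma~\ref{L: natural} and part (2) of Lemma~\ref{L: rho}. By part (3) and Theorem~\ref{T: comparison}, its restriction to $\interval^d \times E$ is transverse to $Z$ for every cell $E$. It follows that $\widehat\Phi$ is transverse to $Z$, that $Y$ is a compact manifold with corners, and that the projection $Y \to M$ is transverse to every cell.

The map $Y \to \interval^d \times M$ inherits a co-orientation from $Z$. Using the orientation of $\interval^d$, co-orient $Y \to M$ so that at immersed points the tangent space of $\interval^d$, followed by the normal space of $Y$ in $M$, gives the normal orientation of $Z$. Then $\cI(Y)(E) = \widehat\Phi|_{\interval^d \times E} \cdot Z$. By part (1) of Lemma~\ref{L: rho}, the map $\rho|_E$ is homotopic to the identity through face-preserving maps. So by \eqref{E: Thom} this number equals $(h_E^r \circ \Phi) \cdot Z$, and Theorem~\ref{T: comparison} completes the proof.
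\end{proof}

\end{document}
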